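\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tW}{[[u]]\otimes_{\C[u]}W}

\begin{document}
\title{A Short Proof of the Formality of Cyclic Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Willwacher's theorem that Shoikhet's $L_\infty$-morphism on Hochschild chains intertwines Connes' operator $B$ with the de Rham differential $d$. This theorem implies Tsygan's formality conjecture for cyclic chains. Because $d^2=0$, the composite of the morphism with $d$ is cyclically invariant. We deduce the theorem from this fact by adding one coordinate $t$ and comparing coefficients of $dt$.
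\end{abstract}
\maketitle

\section{Introduction and notation}

Let $A$ be the algebra of smooth functions on a manifold $M$. Write $T_{poly}$ and $D_{poly}$ for the dg Lie algebras of polyvector fields and of polydifferential operators on $M$. The first acts on the differential forms $\Omega^\bullet(M)$, and the second on the Hochschild chains $C_\bullet(A)$. Kontsevich's $L_\infty$-quasiisomorphism $\K:T_{poly}\to D_{poly}$ \cite{K} therefore makes both spaces into $L_\infty$-modules over $T_{poly}$. Tsygan \cite{Ts} conjectured that these modules are quasiisomorphic. This was proved for flat space by Shoikhet \cite{Sh} and extended to all manifolds by Dolgushev \cite{D}.

\begin{thm}[Shoikhet]\label{thm:sh}
Let $M$ be $\R^N$ or its formal completion at the origin. The maps recalled in Section \ref{sec:sh} are the Taylor components of a quasiisomorphism of $L_\infty$-modules
\[
\U:(C_\bullet(A),b)\to(\Omega^\bullet(M),0).
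\]
Its zeroth component is $\mu(a_0\otimes\dots\otimes a_n)=\frac1{n!}\,a_0\,da_1\wedge\dots\wedge da_n$.
\end{thm}

Each of the two complexes has a second differential. On forms it is $d$. On normalized chains it is Connes' operator $B$, which is given on a representative $c=a_0\otimes\dots\otimes a_n$ by
\[
Bc=\sum_{j=0}^n1\otimes\lambda^jc,
\qquad\text{where}\qquad
\lambda c=(-1)^n\,a_1\otimes\dots\otimes a_n\otimes a_0 .
\]
Our aim is a new proof of the following result of \cite{W}.

\begin{thm}[Willwacher]\label{thm:main}
All Taylor components of Shoikhet's morphism satisfy
\[
\U\circ B=d\circ\U .
\]
\end{thm}

The proof in \cite{W} expands both sides in graphs. It matches them through an identity between the weights of graphs with different numbers of edges and boundary vertices, obtained by integrating over an extra boundary point and reassembling the resulting cells. Willwacher later rederived the compatibility with $B$ from his homotopy braces formality morphism \cite{W2}. Dolgushev, Tamarkin and Tsygan \cite{DTT} reach cyclic formality through the formality of the homotopy calculus structure, with a different and non-explicit morphism.

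We need no such weight identity. The operator $B$ enters through an algebraic observation: for a function $t$, the Lie derivative $L_tc$ equals $-t\cdot Bc$ up to cyclic rotations. The map $d\circ\U$ is insensitive to these rotations. If $t$ is a new coordinate, then $\U$ turns $L_t$ into multiplication by $dt$, and the theorem follows from the Leibniz rule.

Theorem \ref{thm:main} implies Tsygan's conjecture for cyclic chains. We include the deduction, which is that of \cite{W}. Let $u$ be a variable of homological degree $-2$.

\begin{cor}\label{cor:cyc}
Let $M$ be any smooth manifold and $W$ a graded $\C[u]$-module of finite projective dimension. There is a quasiisomorphism of $L_\infty$-modules over $T_{poly}$
\[
(C_\bullet(A)\tW,\ b+uB)\to(\Omega^\bullet(M)\tW,\ ud).
\]
\end{cor}

\begin{proof}
Dolgushev \cite[Section 5]{D} constructs quasiisomorphisms of $L_\infty$-modules
\[
C_\bullet(A)\xrightarrow{\ \rho\ }\Omega(M,\mathcal C^{poly})
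\xrightarrow{\ \mathfrak K\ }\Omega(M,\mathcal E)
\xleftarrow{\ \tau\ }\Omega^\bullet(M).
\]
Here $\mathcal C^{poly}$ and $\mathcal E$ are the bundles of chains and of forms on the formal tangent spaces, with fiber coordinates $y^i$ and a flat Fedosov connection $D$. The map $\tau$ is multiplicative and sends a form to the unique flat section that equals it at $y=0$. On functions, $\tau f=f+y^i\partial_if+O(y^2)$. The map $\rho$ applies $\tau$ to each tensor factor. In a chart, the components of $\mathfrak K$ are finite sums of fiberwise components of $\U$, with the connection form of $D$ inserted in some of the polyvector arguments.

Equip the middle terms with the fiberwise operators $B$ and $d$. These commute, in the graded sense, with the actions of cochains and of polyvector fields, hence with $D$ and with the module structures. The map $\mathfrak K$ intertwines them by Theorem \ref{thm:main}. The map $\rho$ commutes with $B$ because $\tau1=1$. The flat sections $d\tau f$ and $\tau df$ agree at $y=0$, so they are equal, and multiplicativity gives $d\tau=\tau d$ on all forms.

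Thus the three arrows extend $u$-linearly to morphisms of the cyclic complexes with coefficients in $W$. By \cite[Proposition 2.4]{GJ}, a map of mixed complexes that is a quasiisomorphism for the first differential induces a quasiisomorphism of these cyclic complexes. Finally, over a field a quasiisomorphism of $L_\infty$-modules has a quasi-inverse, so the last arrow can be reversed.
\end{proof}

\subsection{Structure of the Paper}
Section \ref{sec:sh} recalls Shoikhet's formula, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. Standard conventions are collected in the appendix.

\subsection{Acknowledgements}
Lemma \ref{lem:cyc} uses the fact that a change of base point shifts all central angle forms by the same one-form. This fact is also used in \cite{W}. The idea of obtaining cyclic invariance by moving a base point, at the cost of total derivatives, is due to Felder and Shoikhet \cite{FS} in the case of cochains; see also \cite{WC}. Writing a graph sum as a product of operators is standard, as in \cite{CF}, and the vanishing arguments by dimension are Kontsevich's \cite{K}. Adjoining a variable is a familiar device in cyclic homology, see for instance \cite{GS}. To our knowledge, the reduction of Theorem \ref{thm:main} to Lemma \ref{lem:cyc} is new.

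\section{Shoikhet's Morphism on Chains}\label{sec:sh}

Let $M$ be as in Theorem \ref{thm:sh}. We describe $\U(c;\gamma)$ for $c=a_0\otimes\dots\otimes a_n$ and $\gamma=\gamma_1\cdots\gamma_m$, where $\gamma_i$ is a $p_i$-vector field. The letter $v$ runs over the vertices $1,\dots,m,\bar0,\dots,\bar n$.

\begin{defi}
Consider configurations of distinct points $z_v$, with $z_1,\dots,z_m$ in the punctured open unit disk and $z_{\bar0},\dots,z_{\bar n}$ in counterclockwise cyclic order on the unit circle. Put
\[
\alpha_v=\frac1{2\pi}\,d\arg z_v,\qquad
\theta_{iv}=\frac1{2\pi}\,d\arg\bigl((z_i-z_v)(1-z_i\overline{z_v})\,\overline{z_i}\bigr)\quad(v\ne i).
\]
Orient the space of configurations by $\alpha_{\bar0}\wedge\dots\wedge\alpha_{\bar n}$ and the complex orientation of the disk. Let $X_{m,n}$ be its quotient by rotations, oriented by contraction with the counterclockwise generator. It has dimension $2m+n$, and the forms $\theta_{iv}$ and $\alpha_v-\alpha_{v'}$ descend to it.
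\end{defi}

Give each vertex its own copy $x_v=(x_v^1,\dots,x_v^N)$ of the coordinates on $M$. The polyvector fields and the functions combine into
\[
\Phi(c;\gamma)=\sum_{(k_{is})}\Biggl[\prod_{i=1}^m\prod_{s=1}^{p_i}
\Bigl(\sum_{v\ne i}\theta_{iv}\frac{\partial}{\partial x_v^{k_{is}}}\Bigr)\Biggr]
\prod_{i=1}^m\gamma_i^{k_{i1}\dots k_{ip_i}}(x_i)\prod_{j=0}^na_j(x_{\bar j}),
\]
where the one-forms are multiplied in the lexicographic order of $(i,s)$. Define also the operators
\[
d_v=\sum_kdx^k\frac{\partial}{\partial x_v^k},\qquad
\Theta_j=\sum_v(\alpha_v-\alpha_{\bar j})\,d_v .
\]
Here the $dx^k$ are forms on $M$. They anticommute with one another and commute with forms on $X_{m,n}$. Put $p=2m+n-\sum_ip_i$, and write $|_\Delta$ for setting all $x_v$ equal to $x$. Then Shoikhet's morphism is
\begin{equation}\label{eq:U}
\U(c;\gamma)=\frac{\kappa}{p!}\int_{X_{m,n}}\Theta_0^{\,p}\,\Phi(c;\gamma)\Big|_\Delta\ \in\ \Omega^p(M),
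\end{equation}
and it is zero for $p<0$. The constant $\kappa=\pm1/(p_1!\cdots p_m!)$ depends only on the $p_i$. Its value will play no role.

\begin{rem}
Formula \eqref{eq:U} is the graph sum of \cite[Section 2.2]{Sh} before it is multiplied out. Choosing the summand $v$ in a factor $\Theta_0$ draws an edge from the center of the disk to $v$. Choosing it in the $(i,s)$-th bracket of $\Phi$ draws the $s$-th edge from $i$ to $v$. The chosen one-forms give the weight of the graph, and the chosen derivatives give its polydifferential operator. In particular \eqref{eq:U} is a finite sum of convergent integrals times forms on $M$.

Kontsevich's cochain $\K(\gamma)$ is given by the same recipe with no center. One integrates $\Phi$, with his angle forms in place of the $\theta_{iv}$, over configurations in the upper half-plane modulo real translations and dilations.
\end{rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

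Fix $\gamma$ and abbreviate $\U(c)=\U(c;\gamma)$. The claim is that $d\,\U(c)=\U(Bc)$. Since $B\lambda=B$, the following lemma is a necessary condition. Applied in one more dimension, it will also be sufficient.

\begin{lemma}\label{lem:cyc}
For every $c\in A^{\otimes(n+1)}$ we have $d\,\U(\lambda c)=d\,\U(c)$.
\end{lemma}

\begin{proof}
We may assume $n\ge1$ and $p\geq 0$. In the integral for $\U(\lambda c)$, rename each boundary vertex $\bar j$ as $\overline{j+1}$, with indices modulo $n+1$. This returns each $a_j$ to the vertex $\bar j$ and turns $\Theta_0$ into $\Theta_1$. It multiplies the orientation by $(-1)^n$, which cancels the sign in $\lambda$. So $\U(\lambda c)$ is given by \eqref{eq:U} with $\Theta_1$ in place of $\Theta_0$.

By the chain rule, applying $d$ to \eqref{eq:U} amounts to applying $\delta=\sum_vd_v$ before restricting to the diagonal. The $d_v$ anticommute, so $\delta$ annihilates every product of them that already contains a factor $\delta$. Since
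\[
\Theta_1=\Theta_0+(\alpha_{\bar0}-\alpha_{\bar1})\,\delta,
\]
we get $\delta\,\Theta_1^{\,p}=\delta\,\Theta_0^{\,p}$.
\end{proof}

Now add a coordinate $t$, and regard $c$ and $\gamma$ as data on $M\times\R$ that involve neither $t$ nor $\partial_t$. (In the formal case $t$ is a formal coordinate.) By \eqref{eq:U}, the forms $\U(c)$ and $\U(Bc)$ are then pulled back from $M$. As an element of $T_{poly}(M\times\R)$, the function $t$ acts on forms by $dt\wedge$ and on chains by
\begin{equation}\label{eq:Lt}
L_tc=\sum_{i=0}^n(-1)^i\,a_0\otimes\dots\otimes a_i\otimes t\otimes a_{i+1}\otimes\dots\otimes a_n .
\end{equation}

\begin{lemma}\label{lem:t}
We have $\U(L_tc)=dt\wedge\U(c)$.
\end{lemma}

\begin{proof}
Let $\eta$ be a product of polyvector fields coming from $M$. In the graphs for $\U(\,\cdot\,;t\eta)$ and $\K(t\eta)$, the interior vertex carrying $t$ emits no edge. It receives none from the factors of $\eta$, because they have no $\partial_t$-component. Its position $z$ therefore enters Shoikhet's integrand only through $d\arg z$, and does not enter Kontsevich's at all. A form of top degree needs both directions of $z$, so
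\[
\U(\,\cdot\,;t\eta)=0,\qquad\text{and}\qquad \K(t\eta)=0\ \text{ if $\eta$ has at least one factor.}
\]
Moreover $[t,\gamma_i]=0$ for all $i$. Now evaluate the equation \eqref{eq:mor}, which says that $\U$ is a morphism of $L_\infty$-modules, on $c$ and $t\gamma$. Only the two terms in which $t$ acts by itself survive. They are $\U(L_tc)$ on the left and $dt\wedge\U(c)$ on the right.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Rotate the $i$-th term of \eqref{eq:Lt} by $\lambda^{i+1}$, so that $t$ comes first. The result is $-t\otimes\lambda^{i+1}c$, because $i+(n+1)(i+1)\equiv1+n(i+1)$ modulo $2$. As $\lambda^{n+1}c=c$, Lemma \ref{lem:cyc} on $M\times\R$ gives
\[
d\,\U(L_tc)=-\,d\sum_{j=0}^n\U(t\otimes\lambda^jc).
\]
Nothing in \eqref{eq:U} differentiates the zeroth tensor factor with respect to $t$. Indeed, $\Theta_0$ does not contain $d_{\bar0}$, and $\gamma$ does not contain $\partial_t$. So the sum on the right equals $t\,\U(Bc)$. Together with Lemma \ref{lem:t}, this yields
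\[
dt\wedge d\,\U(c)=-\,d\,\U(L_tc)=d\bigl(t\,\U(Bc)\bigr)=dt\wedge\U(Bc)+t\,d\,\U(Bc).
\]
Contracting with $\partial_t$ gives $d\,\U(c)=\U(Bc)$.
\end{proof}

\begin{rem}
Theorem \ref{thm:sh} was used only in Lemma \ref{lem:t}, and the instance needed there says just that the circle has length one. Here is a direct check. Let $w$ be the vertex carrying $t$ in the $i$-th term of \eqref{eq:Lt}. The point $z_w$ occurs only in the new summand $(\alpha_w-\alpha_{\bar0})d_w$ of $\Theta_0$. Hence the top degree part of the integrand is $(\alpha_w-\alpha_{\bar0})\,dt$ times the integrand of $\U(c)$. The sign $(-1)^i$ moves $\alpha_w$ to the front of the orientation form on the slice $z_{\bar0}=1$. Integration over $z_w$ then gives the normalized length of the arc from $z_{\bar i}$ to $z_{\overline{i+1}}$, and these lengths sum to $1$.
\end{rem}

\appendix
\section{Conventions, Gradings and Signs}

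\subsection{Morphisms of $L_\infty$-modules}
The product $\gamma=\gamma_1\cdots\gamma_m$ is taken in the graded symmetric coalgebra $S(T_{poly}[1])$, where a $p$-vector field has degree $p-2$. In particular, functions are even. Write $\sum\gamma'\otimes\gamma''$ for the coproduct of $\gamma$, and $Q$ for the coderivation given by the Schouten bracket. Chains and forms have the negative of their usual degrees, and we write them to the left of the polyvector fields.

The module structure on chains has components $\phi(c;1)=bc$ and, for $m\ge1$, $\phi(c;\gamma)=\pm L_{\K(\gamma)}c$, where $L$ is the action of cochains. The only nonzero component of the module structure on forms is $\psi(\omega;\gamma_1)=\pm[d,\iota_{\gamma_1}]\omega$. That $\U$ is a morphism means
\begin{equation}\label{eq:mor}
\sum\U\bigl(\phi(c;\gamma');\gamma''\bigr)+(-1)^{|c|}\,\U(c;Q\gamma)
=\sum\psi\bigl(\U(c;\gamma');\gamma''\bigr).
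\end{equation}

Sign conventions vary in the literature. We orient the central angles so that the zeroth component of $\U$ is $\mu$. The only other signs we need concern a function $t$, for which $\K(t)=t$. It acts on chains by $\pm L_t$, with $L_t$ as in \eqref{eq:Lt}, and on forms by $\pm dt\wedge$. These two signs agree, since $\mu$ intertwines the actions on homology and $\mu(L_tc)=dt\wedge\mu(c)$. They therefore cancel in Lemma \ref{lem:t}.

If chains are written to the right of the polyvector fields, the identity of Theorem \ref{thm:main} acquires, in components, the Koszul sign $(-1)^{p_1+\dots+p_m}$.

\subsection{Versions of the chain complex}
If $a_j=1$ for some $j\ge1$, then $z_{\bar j}$ does not occur in the integrand of \eqref{eq:U}, and $\U(c;\gamma)=0$. So $\U$ descends to normalized chains. Theorem \ref{thm:main} also holds for the unnormalized Connes operator, which differs from $B$ by such tensors.

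Both sides of Theorem \ref{thm:main} are polydifferential in the $a_j$. The identity thus extends to projectively completed tensor products and to jets along the diagonal. The latter are the chains used in \cite{D}. The passage from completed tensors to jets is a quasiisomorphism \cite{Te}, as is normalization, and both are compatible with $B$ and with the action of normalized cochains. So Corollary \ref{cor:cyc} holds for either completion.

\end{document}
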